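\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{\large\bf MAP FOLDING, SPANNING TREES AND CATALAN'S CONSTANT: THE EXACT ENTROPY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} The map folding problem asks in how many ways an $m\times n$ sheet of unit squares can be folded into a single pile. We prove that, as $m$ and $n$ tend to infinity, this number is $\exp((G/\pi+o(1))mn)$, where $G$ is Catalan's constant. The entropy of map folding is therefore that of the dimer model on the square lattice. We prove the same asymptotics for the number of flat-foldable mountain-valley assignments of the grid. This gives the exact exponential rate of the probability that a random locally flat-foldable assignment is globally flat-foldable.

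\section{Introduction}

A \textit{folding} of the $m\times n$ map is a way of folding a sheet of $mn$ unit squares, the \emph{cells}, along all its grid lines into a single pile, without the paper passing through itself. It is recorded by the order of the cells in the pile. Figure~\ref{fig} shows an example. We write $M(m,n)$ for the number of foldings. Every folding makes each crease a mountain or a valley, and we write $V(m,n)$ for the number of mountain-valley assignments obtained in this way.

\begin{figure}[h]
\centering
$\begin{array}{|c|c|c|c|}\hline
16&1&2&3\\ \hline 15&6&5&4\\ \hline 14&7&8&9\\ \hline 13&12&11&10\\ \hline
\end{array}$
\caption{A folding of the $4\times4$ map. Each cell carries its position in the pile.}\label{fig}
\end{figure}

The case of a single row is the stamp folding problem \cite{Koe}. Lunnon \cite{Lun} studied the general case and computed small values. The numbers $M(n,n)$ begin $1$, $8$, $1368$, $300608$, $186086600$, and no formula for them is known.

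Hull \cite{Hull} considered $V(m,n)$ and bounded it by $2^{mn-1}$. This is the number of \emph{locally flat-foldable} assignments, those that can be folded around each vertex separately. Justin \cite{Jus} had shown that some of them cannot be folded globally. Hull, Michelen and Yap \cite{HMY} proved that the foldable ones form a proportion at most $e^{-cmn}$, for some $c>0$. Exact entropies are known for some folding models that allow the paper to cross itself \cite{DG,GH}. We know of no earlier determination of the growth rate of $M$ or of $V$, where self-avoidance is a constraint of unbounded range.

This paper determines both rates. Let $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}=0.91596\ldots$ be Catalan's constant.

\begin{theorem}\label{main}
Uniformly for $3\le m\le n$,
$$\frac{G}{\pi}\,mn-O(n)\ \le\ \ln V(m,n)\ \le\ \ln M(m,n)\ \le\ \frac{G}{\pi}\,mn+O\big(n\sqrt{m\ln m}\,\big).$$
In particular, $M(m,n)^{1/mn}$ and $V(m,n)^{1/mn}$ both converge to $e^{G/\pi}=1.3385\ldots$ when $m$ and $n$ tend to infinity, in any manner.
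\end{theorem}

Dividing $V(m,n)$ by $2^{mn-1}$ gives the sharp form of the bound of \cite{HMY}.

\begin{corol}
When $m,n\to\infty$, a uniformly chosen locally flat-foldable assignment of the $m\times n$ grid is globally flat-foldable with probability
$$\exp\big(-(\ln 2-G/\pi+o(1))\,mn\big).$$
\end{corol}

The number $G/\pi$ is the entropy per site of the dimer model on $\mathbb Z^2$ \cite{Kas61,TF}. Kasteleyn \cite{Kas63} met it again when counting Hamiltonian cycles of the Manhattan lattice by means of Eulerian circuits and spanning trees. We use that classical correspondence for both of our bounds.

In Section~\ref{model} we present the model. In Section~\ref{trees} we prove the lower bound, by showing that the contour of any spanning tree of a half-size grid is a folding.

The rest of the paper proves the upper bound. In Section~\ref{contacts} we view the pile from two perpendicular directions. Planarity of the two views shows that, after recording $o(mn)$ bits of information, each cell has at most two candidates for the cell lying on top of it. The remaining choices are those of Eulerian circuits on pieces of a periodic lattice, whose entropy we bound in Section~\ref{pieces}. In Section~\ref{upper} we cut the map into boxes and add up the entropies, as in the usual proofs of variational principles for tilings \cite{CKP}.

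\section{Presentation of the map folding model}\label{model}

\subsection{General setting of a folding}

The cells are the pairs $(i,j)$ with $1\le i\le m$ and $1\le j\le n$, where $i$ is the row and $j$ is the column. We put $N=mn$. A \emph{crease} is a pair of adjacent cells. The creases fall into four \emph{families}: the pairs $\{(i,j),(i,j+1)\}$ with $j$ odd, the same pairs with $j$ even, the pairs $\{(i,j),(i+1,j)\}$ with $i$ odd, and the same pairs with $i$ even. In the folded map, each family lies on one of the four vertical walls of the pile. This leads to the standard definition \cite{Lun}.

\begin{definition}
A \emph{folding} is a total order $\prec$ on the cells such that no two creases $\{u,u'\}$ and $\{v,v'\}$ of the same family satisfy $u\prec v\prec u'\prec v'$.
\end{definition}

The restriction of a folding to a smaller rectangle is again a folding.

\subsection{Mountain-valley assignments}

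A crease is a mountain or a valley according to whether its cell with $i+j$ even lies above or below its other cell. Thus the \emph{assignment} of a folding is equivalent to the list of the relative orders of adjacent cells. Clearly $V(m,n)\le M(m,n)$.

\begin{lemma}\label{vertex}
The assignment of a folding determines the relative order of the four cells of any $2\times2$ square.
\end{lemma}

\begin{proof}
Let the cells be $u_1\prec u_2\prec u_3\prec u_4$. The pairs $\{u_1,u_3\}$ and $\{u_2,u_4\}$ cannot be two opposite creases of the square, so they are its diagonals. Hence $\{u_1,u_2\}$, $\{u_2,u_3\}$ and $\{u_3,u_4\}$ are creases, and the order is the transitive closure of the order on adjacent cells.
\end{proof}

\subsection{Faces and contacts}

The sheet has two \emph{sides}, front and back. A \emph{face} is a cell together with a side, so there are $2N$ faces. The \emph{upper} face of $(i,j)$ is its front if $i+j$ is even, and its back otherwise. Its other face is the \emph{lower} face.

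\begin{definition}
List the cells of a folding as $u_1\prec\dots\prec u_N$, and put $u_{N+1}=u_1$. The \emph{contacts} of the folding are the $N$ pairs formed by the upper face of $u_k$ and the lower face of $u_{k+1}$.
\end{definition}

The contacts form a perfect matching of the faces. This matching and the cell $u_1$ determine the folding.

\subsection{The two planar pictures}\label{pictures}

Draw the cell $u_k$ as the segment $[-1,1]\times\{k\}$. Draw each crease $\{(i,j),(i,j+1)\}$ as a half circle, joining the right ends of its two segments if $j$ is odd and the left ends if $j$ is even. By the definition of a folding, the $m$ rows become disjoint simple arcs. The contacts are the pieces into which these arcs cut the vertical axis, the last one passing through the point at infinity. We call this drawing on the sphere the \emph{row picture}.

Travel along row $i$ in the direction of increasing $j$. The upper face of $(i,j)$ is on our left when $j$ is odd, and on our right when $j$ is even. Therefore
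\begin{equation}\label{left}
\text{the front of row $i$ is on its left if $i$ is odd, and on its right if $i$ is even.}
\end{equation}
Exchanging rows and columns gives the \emph{column picture}. It has the same contacts, and the analogue of~\eqref{left} holds in it.

\section{Spanning trees and foldings}\label{trees}

\subsection{The number of spanning trees of a grid}

Let $T(p,q)$ be the number of spanning trees of the grid graph with $p\times q$ vertices. The matrix-tree theorem, applied to the planar dual, gives
\begin{equation}\label{product}
T(p,q)=\det(4I-A_{p-1,q-1})=\prod_{k=1}^{p-1}\prod_{l=1}^{q-1}\Big(4-2\cos\frac{\pi k}{p}-2\cos\frac{\pi l}{q}\Big),
\end{equation}
where $A_{p-1,q-1}$ is the adjacency matrix of the $(p-1)\times(q-1)$ grid. Put
$$t=4G/\pi=1.1662\ldots,\qquad \beta=\ln(1+\sqrt2)=0.8813\ldots.$$
The asymptotics of~\eqref{product} are classical, but we need an upper bound that is valid for all sizes and includes the boundary term.

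\begin{lemma}\label{treebound}
For all $p,q\ge1$,
$$(q-1)(tp-2\beta)\ \le\ \ln T(p,q)\ \le\ tpq-\beta(p+q-1).$$
\end{lemma}

\begin{proof}
For $x\in[0,\pi]$ let $\lambda(x)=2\arsinh(\sin(x/2))$, so that $\cosh\lambda(x)=2-\cos x$. This function is increasing and concave, with $\lambda(0)=0$ and $\lambda(\pi)=2\beta$. Its mean value is $t$, by the classical integral $\int_0^{\pi/2}\arsinh(\sin u)\,du=G$. Write $\lambda_k=\lambda(\pi k/p)$. Monotonicity, and the trapezoidal rule for a concave function, give
\begin{equation}\label{trap}
tp-2\beta\le\sum_{k=1}^{p-1}\lambda_k\le tp-\beta .
\end{equation}
We also use the identity
\begin{equation}\label{cheb}
\prod_{l=1}^{q-1}\Big(2\cosh\lambda-2\cos\frac{\pi l}{q}\Big)=\frac{\sinh q\lambda}{\sinh\lambda}.
\end{equation}
Its right side equals $q$ at $\lambda=0$. For $\lambda>0$ it lies between $e^{(q-1)\lambda}$ and $e^{q\lambda}/(2\sinh\lambda)$. The lower bound follows from \eqref{product}, \eqref{trap} and~\eqref{cheb}.

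For the upper bound, apply~\eqref{cheb} with $p$ in place of $q$, at $\lambda=0$ and at $\lambda=2\beta$:
$$\prod_{k=1}^{p-1}(2\sinh\lambda_k)^2=\prod_{k=1}^{p-1}\Big(2-2\cos\frac{\pi k}{p}\Big)\Big(6-2\cos\frac{\pi k}{p}\Big)\ge e^{2\beta(p-1)} .$$
Hence $\ln T(p,q)\le q(tp-\beta)-\beta(p-1)$.
\end{proof}

\subsection{The contour of a tree is a folding}

\begin{prop}\label{lower}
For all $p,q\ge1$ we have $V(2p,2q)\ge T(p,q)$.
\end{prop}

\begin{proof}
View the cells as points of $\mathbb Z^2$ and the creases as unit segments. Call the unit squares $[2k-1,2k]\times[2l-1,2l]$, for $1\le k\le p$ and $1\le l\le q$, the \emph{nodes}. Call a unit square that lies between two neighboring nodes a \emph{bridge}. Nodes and bridges are the vertices and edges of a $p\times q$ grid.

Given a spanning tree of this grid, let $U$ be the union of all the nodes and of the bridges in the tree. Then $U$ is a closed topological disc. It contains no square of the form $[2k,2k+1]\times[2l,2l+1]$. Every cell is a corner of a node and of such a square, so every cell lies on the curve $\partial U$. Remove from $\partial U$ the open segment between $(1,1)$ and $(1,2)$, and order the cells along what remains, starting from $(1,2)$. Figure~\ref{fig} was obtained in this way.

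The creases of the two odd families are edges of nodes, so they lie in $U$. The creases of the two even families are edges of squares $[2k,2k+1]\times[2l,2l+1]$, so they lie in the closure of the complement of $U$. On the sphere this closure is also a disc. The creases of one family are pairwise disjoint, and disjoint arcs in a disc cannot have alternating endpoints on its boundary. So the order is a folding.

It remains to recover the tree from the assignment. Each bridge has two opposite edges on $\partial U$. They are the two edges shared with nodes if the bridge is not in the tree, and the other two if it is. The removed segment is not an edge of a bridge. Thus the four corners of the bridge form two pairs of consecutive cells, and the lowest two corners tell whether the bridge is in the tree. By Lemma~\ref{vertex}, the assignment determines these two corners.
\end{proof}

\noindent\textit{Proof of the lower bound in Theorem~\ref{main}.} Take $p=\lceil m/2\rceil$ and $q=\lceil n/2\rceil$. The $2p\times2q$ map has $O(n)$ creases that are not in the $m\times n$ map, so by restriction $V(2p,2q)\le2^{O(n)}V(m,n)$. Proposition~\ref{lower} and Lemma~\ref{treebound} give $\ln V(m,n)\ge tmn/4-O(n)$. \qed

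\section{Structure of the contacts}\label{contacts}

\subsection{Row systems and column systems}

A \emph{row interval} is a nonempty set of faces that belong to consecutive cells of one row and lie on the same side of the sheet. We order its faces by their column index.

\begin{definition}
A \emph{row system} is a partition of the faces into row intervals, together with a grouping of these intervals into \emph{blocks} of one or two intervals. It \emph{carries} a folding if the following two conditions hold.
\begin{itemize}
\item[(a)] The two faces of every contact lie in the same block.
\item[(b)] Suppose that a block consists of two intervals on the same side of the sheet, in distinct rows $i,i'$ of the same parity. Then the contacts between the two intervals reverse the order: if $(i,j),(i',j')$ and $(i,k),(i',k')$ are the cells of two such contacts and $j<k$, then $j'>k'$.
\end{itemize}
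Column intervals and column systems are defined symmetrically.
\end{definition}

The next lemma is a version of the familiar fact that disjoint arcs on a surface fall into few parallel classes. We prove the form that we need.

\begin{lemma}\label{system}
Consider a folding and a partition of the faces into $K$ row intervals. There is a row system carrying the folding that has at most $11K$ intervals, each contained in one of the given intervals. The same holds for columns.
\end{lemma}

\begin{proof}
In the row picture, push each given interval slightly off its row, on its own side. This yields $K$ disjoint arcs, each of which receives its contacts from one side only. Contract each arc to a point. We obtain a multigraph on the sphere, with $K$ vertices, whose edges are the contacts and whose half-edges are the faces. Around each vertex the faces come in the order of their columns. By~\eqref{left}, whether this order is clockwise depends only on the side of the sheet and on the parity of the row.

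As long as some contact joins two faces that are consecutive among the remaining faces of one interval, delete this contact and its two faces. At the end, each deleted contact lies within one interval, and no remaining face lies between its two faces.

In the remaining graph, call the corner between two consecutive remaining faces of an interval an \emph{inner corner}. Each non-isolated vertex also has one \emph{outer corner}, between its last face and its first. We regard each connected component that has an edge as a graph on the sphere in its own right, with its own regions. Call an inner corner \emph{regular} if it lies in a region of degree $2$ whose other corner is also inner.

Consider a component with $v$ vertices. Euler's formula gives
$$\sum_{\text{regions }R}(\deg R-2)=2v-4.$$
Since no further deletion is possible, the corner of a region of degree $1$ is outer. So there are at most $v$ such regions, and
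$$\sum_{\deg R\ge3}\deg R\le3\sum_{\deg R\ge3}(\deg R-2)\le9v.$$
At most $v$ inner corners share a region of degree $2$ with an outer corner. Summing over the components, at most $10K$ inner corners are not regular.

For each such corner, between faces $x<x'$, cut the interval just after $x$. This gives at most $11K$ intervals, and it separates no deleted contact. Let $I$ be a new interval with remaining faces $x_1<\dots<x_k$, where $k\ge1$, and let $y_l$ be the face in contact with $x_l$. The corner between $x_l$ and $x_{l+1}$ is regular, so $y_l$ and $y_{l+1}$ also form a regular corner. Hence all the $y_l$ lie in one new interval $I'$. By symmetry, they are all of its remaining faces. We take $I\cup I'$ as a block. Each new interval with no remaining face is a block by itself. This proves~(a).

If $x_{l+1}$ follows $x_l$ clockwise, then $y_{l+1}$ follows $y_l$ counterclockwise, and conversely, because these are the two corners of a region of degree $2$. In the situation of (b), the column index increases in the same rotational direction at both vertices. So it decreases along $y_1,\dots,y_k$, which proves~(b).
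\end{proof}

Rows and columns constrain each other through the following observation.

\begin{lemma}\label{four}
A block of a row system and a block of a column system have at most four faces in common. If they have four, then each of the two row intervals meets each of the two column intervals. In that case the four faces lie on one side of the sheet, and their cells form a set $\{i,i'\}\times\{j,j'\}$.
\end{lemma}

\begin{proof}
A row interval and a column interval have at most one face in common, and they have none if they lie on different sides.
\end{proof}

\subsection{The cost of recording the systems}\label{cost}

From now on $3\le m\le n$, and
$$L=\big\lceil\sqrt{m\ln m}\,\big\rceil,\qquad E=n\sqrt{m\ln m}.$$
Then $2\le L<m$, and each of the quantities $(N/L)\ln L$, $nL$ and $m\ln N$ is $O(E)$. For the last one, note that $m\ln n\le n\ln m$.

Cut the map after every $L$ rows and after every $L$ columns, and call the resulting rectangles \emph{boxes}. A \emph{segment} is a row of a box or a column of a box. For each folding we choose four systems that carry it, using Lemma~\ref{system}.
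\begin{itemize}
\item The \emph{coarse} row system comes from the $2m$ intervals formed by the two sides of the whole rows. The coarse column system is defined likewise. They have at most $22m$ and $22n$ intervals respectively.
\item The \emph{fine} row and column systems come from the intervals formed by the two sides of the segments. Each of their intervals lies in one box.
\end{itemize}
Each of the four systems has at most $k=44N/L$ intervals.

\begin{lemma}\label{count}
As the folding varies, the quadruple of systems takes at most $e^{O(E)}$ values.
\end{lemma}

\begin{proof}
The number of sets of at most $k$ faces is at most
\begin{equation}\label{subsets}
L^k(1+1/L)^{2N}=e^{O(E)}.
\end{equation}
A partition into intervals is determined by the set of their first faces. So the four partitions, together with the information of which intervals have a partner, can be chosen in $e^{O(E)}$ ways. It remains to describe the pairings.

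Consider a row system. By construction, the two intervals of a pair are joined by at least one contact, and we select one such contact for each pair. Thicken each row of the row picture to a disc. The selected contacts are disjoint arcs with their ends on these $m$ discs. Each paired interval carries exactly one end, so by~\eqref{left} the clockwise order of the ends around each disc is known.

Choose a maximal set of these arcs that forms a forest on the discs. It has fewer than $m$ arcs, so the corresponding pairs can be listed in at most $(2N+1)^{2m}=e^{O(E)}$ ways. Each tree of the forest thickens to a disc, around which the cyclic order of the other ends is now known. By maximality, every other arc has both ends on one such disc. These arcs are disjoint and lie outside the disc, so they form a noncrossing matching. Such a matching is determined by one bit for each end. This gives at most $2^k=e^{O(E)}$ further possibilities.

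Now consider a column system, and again select one contact for each pair. Choose one face of each selected contact. The number of possible sets of chosen faces is bounded by~\eqref{subsets}. The face in contact with a chosen face lies in the same fine row block. That block is already known, and it has at most $2L$ faces. This gives at most $(2L)^k=e^{O(E)}$ further possibilities.
\end{proof}

\section{Entropy of a product piece}\label{pieces}

This section does not involve foldings. An \emph{alternating graph} is a path, possibly a single vertex, or a cycle of even length, possibly of length $2$. Its edges are colored alternately \emph{front} and \emph{back}, and its vertices are declared alternately \emph{even} and \emph{odd}.

\begin{definition}
Let $\Gamma$ and $\Gamma'$ be alternating graphs. The cells of the \emph{piece} $\Gamma\times\Gamma'$ are the pairs of vertices. Each cell has a front face and a back face. Its upper face is the front one if its two vertices have the same parity, and the back one otherwise.

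An edge $\{i,i'\}$ of $\Gamma$ and an edge $\{j,j'\}$ of $\Gamma'$ of the same color define a \emph{junction}. This is the set of the four faces of that color on the cells $\{i,i'\}\times\{j,j'\}$. Two of them are upper faces and two are lower faces.

A \emph{wiring} matches the two upper faces with the two lower faces in every junction. It is \emph{acyclic} if there is no cyclic sequence of cells in which the upper face of each cell is matched with the lower face of the next.
\end{definition}

Pieces may be small and numerous, so we need the following bound with no error term.

\begin{prop}\label{wiring}
If $\Gamma$ and $\Gamma'$ have $a$ and $b$ vertices, then $\Gamma\times\Gamma'$ has at most $e^{(G/\pi)ab}$ acyclic wirings.
\end{prop}

\begin{proof}
Let $D$ be the number of acyclic wirings and let $v$ be the number of junctions. We may assume that $D>0$. In particular $\Gamma$ and $\Gamma'$ are not both cycles, since otherwise every face is in a junction and every wiring has a cycle.

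\medskip\noindent\textit{Step 1: a determinant.} Form a directed multigraph whose vertices are the junctions and one more vertex $\partial$, which collects the faces that are in no junction. Each cell is an edge, directed from the vertex of its lower face to the vertex of its upper face. Every junction has in-degree and out-degree $2$.

An acyclic wiring splits the edges into $d$ trails from $\partial$ to $\partial$, where $d\ge1$ is the out-degree of $\partial$. These trails can be joined into one circuit in $(d-1)!$ ways, and each Eulerian circuit arises exactly once. So there are $D\,(d-1)!$ Eulerian circuits.

The BEST theorem \cite{AB} states that the number of Eulerian circuits of a connected directed multigraph, with in-degree equal to out-degree everywhere, is the number of spanning trees directed towards a fixed vertex, multiplied by $\prod_x(\deg^+x-1)!$. With the directed matrix-tree theorem \cite{Tut}, this gives $D=\det(2I-A)$, where $A$ is the adjacency matrix restricted to the junctions.

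Put $P=A/2$. Since $\partial$ can be reached from every junction, $P$ has spectral radius less than $1$. Hence $\ln D=\Lambda(\Gamma,\Gamma')$, where we define, for any piece,
$$\Lambda(\Gamma,\Gamma')=v\ln2-\sum_{r\ge1}\frac{\tr P^r}{r}.$$
As in the asymptotic enumeration of spanning trees \cite{Lyo}, we bound this from above by keeping only some of the closed walks. We must show that $\Lambda\le tab/4$.

\medskip\noindent\textit{Step 2: two paths.} If $a\le2$ or $b\le2$, then $v\le ab/4$, and we are done because $\ln2<t$. So let $a,b\ge3$. Suppose that $\Gamma$ has $f$ front edges and $g$ back edges, and that $\Gamma'$ has $f'$ and $g'$. These four numbers are positive, and
\begin{equation}\label{vbound}
v=ff'+gg'=\frac{(a-1)(b-1)+(f-g)(f'-g')}{2}\le\frac{ab-(a+b-2)}{2}.
\end{equation}

Draw the cells as the unit squares of an $a\times b$ rectangle. The junctions are then interior lattice points, and each cell is an edge along one of its diagonals. The two edges leaving a junction are diagonally opposite. At all junctions of one color they point in the directions $\pm(1,1)$, and at all junctions of the other color in the directions $\pm(1,-1)$. So two successive steps make one of the moves $(\pm2,0)$, $(0,\pm2)$, each in exactly one way.

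The back junctions whose four diagonal neighbors are all junctions form an $(f-1)\times(f'-1)$ grid of mesh $2$. Consider the closed walks whose back junctions all belong to this grid. Counting starting points of both colors, we get
$$\tr P^{2r}\ge2\tr\big(A_{f-1,f'-1}/4\big)^r.$$
By~\eqref{product} and Lemma~\ref{treebound},
\begin{align*}
\Lambda&\le v\ln2+\ln T(f,f')-(f-1)(f'-1)\ln4\\
&\le v\ln2-(\ln4-t)ff'+(\ln4-\beta)(f+f'-1).
\end{align*}
The same bound holds with $g,g'$ in place of $f,f'$. Averaging the two bounds and using~\eqref{vbound},
$$\Lambda\le\frac t2\,v+\frac{\ln4-\beta}{2}\,(a+b-4)\le\frac t4\,ab-\frac t4\,(a+b-2)+\frac{\ln4-\beta}{2}\,(a+b-4).$$
This is at most $tab/4$, because $(\ln4-\beta)/2<0.26$ and $t/4>0.29$.

\medskip\noindent\textit{Step 3: a cycle and a path.} By symmetry we may suppose that $\Gamma$ is the cycle. Unroll it $s$ times to get an alternating path $\Gamma_s$ with $sa$ vertices. The piece $\Gamma_s\times\Gamma'$ has at least $sv-b$ junctions, and at most $s$ of them project to any given junction of $\Gamma\times\Gamma'$. Closed walks from a given junction project injectively to closed walks. Therefore, by Step~2,
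$$s\,\Lambda(\Gamma,\Gamma')-b\ln2\le\Lambda(\Gamma_s,\Gamma')\le\frac t4\,sab.$$
Divide by $s$ and let $s\to\infty$.
\end{proof}

\section{Proof of the upper bound}\label{upper}

We keep the notation of Section~\ref{cost}. The fine systems will confine the undetermined contacts to single boxes. The coarse systems will organize almost all of them into product pieces.

\begin{definition}
Given a folding and its systems, a row segment is \emph{bad} if at least one of the following holds.
\begin{itemize}
\item[(i)] On one side of the sheet, its faces are not all in the same coarse row interval.
\item[(ii)] One of its faces is in contact with a face that lies on the same side of the sheet, in the same box, and in a different row of the same parity.
\end{itemize}
Bad column segments are defined symmetrically. The other segments are \emph{good}.
\end{definition}

\begin{lemma}\label{bad}
There are at most $88n$ bad segments.
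\end{lemma}

\begin{proof}
There are at most $22m$ coarse row intervals, so at most $22m$ row segments satisfy~(i). A contact as in (ii) joins the two intervals of a coarse row block to which condition (b) applies. Two such contacts in the same block but in different boxes would preserve the order of the columns, contradicting~(b). So each of the at most $11m$ blocks with two intervals makes at most two segments satisfy~(ii). Hence at most $44m$ row segments are bad, and likewise at most $44n$ column segments.
\end{proof}

Call the four systems, together with the set of bad segments, the \emph{record} of the folding. There are at most $4N/L$ segments, so by Lemma~\ref{count} there are $e^{O(E)}$ records.

\begin{prop}\label{fixed}
At most $N\,3^{176nL}\,e^{(G/\pi)N}$ foldings have a given record.
\end{prop}

\begin{proof}
We first construct the pieces, which depend only on the record. In each box, form a graph on the good row segments. Join two of them by a front edge if their rows have opposite parities and their front faces all lie in one coarse row block. Define back edges in the same way. A block has at most two intervals, so each vertex has at most one edge of each color. The connected components are therefore alternating graphs, with the parities of the rows as parities of the vertices. Do the same with the good column segments.

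A row component and a column component of the same box form a piece. Its cells are cells of the map, with the correct upper faces, and different pieces have disjoint sets of cells. A junction of a piece is contained in a coarse row block and in a coarse column block. By Lemma~\ref{four}, it is their whole intersection. By condition (a), its four faces are matched among themselves by the contacts. So every folding with the given record induces a wiring on each piece. This wiring is acyclic, because the contacts link all $N$ cells into a single cycle, while a box has fewer than $N$ cells. By Proposition~\ref{wiring}, there are at most $e^{(G/\pi)N}$ possibilities for all the wirings together.

We now show that little else remains to be chosen. Put two faces in the same \emph{class} if they share a block in each of the four systems. Every class is a union of contacts, so by Lemma~\ref{four} it has two or four faces. A class with two faces is a contact.

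Consider a class with four faces. Apply Lemma~\ref{four} to its fine blocks, whose intervals each lie in a box. We find that its faces lie on one side of the sheet, and that their cells $\{i,i'\}\times\{j,j'\}$ lie in a single box. There are three cases.
\begin{itemize}
\item One of the four segments through these cells is bad. By Lemma~\ref{bad}, the bad segments carry at most $176nL$ faces, so there are at most $176nL$ such classes. Each can be split into two contacts in at most $3$ ways.
\item The four segments are good, and $i\equiv i'$ or $j\equiv j'$ modulo $2$. If $i\equiv i'$, then the failure of (ii) forces each of the two contacts to stay in its row. If $j\equiv j'$, each must stay in its column. In both cases the contacts are determined.
\item The four segments are good, and both $i-i'$ and $j-j'$ are odd. The class lies in one coarse row block and one coarse column block, and (i) fails for all four segments. So $\{i,i'\}$ and $\{j,j'\}$ are edges of the same color, and the class is a junction. Its contacts are determined by the wirings.
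\end{itemize}
Thus there are at most $3^{176nL}e^{(G/\pi)N}$ possibilities for the contacts. The contacts and the lowest cell determine the folding.
\end{proof}

\noindent\textit{End of the proof of Theorem~\ref{main}.} Summing the bound of Proposition~\ref{fixed} over the $e^{O(E)}$ records gives
$$\ln M(m,n)\le\frac G\pi\,mn+O(E)=\frac G\pi\,mn+O\big(n\sqrt{m\ln m}\,\big).$$
The lower bound was proved in Section~\ref{trees}. \qed

\begin{thebibliography}{99}

\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs, \emph{Simon Stevin} 28 (1951), 203--217.

\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, A variational principle for domino tilings, \emph{J. Amer. Math. Soc.} 14 (2001), 297--346.

\bibitem{DG} P. Di Francesco and E. Guitter, Entropy of folding of the triangular lattice, \emph{Europhys. Lett.} 26 (1994), 455--460.

\bibitem{GH} J. Ginepro and T. C. Hull, Counting Miura-ori foldings, \emph{J. Integer Seq.} 17 (2014), Article 14.10.8.

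\bibitem{Hull} T. C. Hull, Counting mountain-valley assignments for flat folds, \emph{Ars Combin.} 67 (2003); arXiv:1410.5022.

\bibitem{HMY} T. C. Hull, M. Michelen and C. Yap, On random locally flat-foldable origami, arXiv:2502.04279.

\bibitem{Jus} J. Justin, Towards a mathematical theory of origami, in \emph{Origami Science and Art} (K. Miura, ed.), 1997, 15--29.

\bibitem{Kas61} P. W. Kasteleyn, The statistics of dimers on a lattice I, \emph{Physica} 27 (1961), 1209--1225.

\bibitem{Kas63} P. W. Kasteleyn, A soluble self-avoiding walk problem, \emph{Physica} 29 (1963), 1329--1337.

\bibitem{Koe} J. E. Koehler, Folding a strip of stamps, \emph{J. Combin. Theory} 5 (1968), 135--152.

\bibitem{Lun} W. F. Lunnon, Multi-dimensional map-folding, \emph{Comput. J.} 14 (1971), 75--80.

\bibitem{Lyo} R. Lyons, Asymptotic enumeration of spanning trees, \emph{Combin. Probab. Comput.} 14 (2005), 491--522.

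\bibitem{TF} H. N. V. Temperley and M. E. Fisher, Dimer problem in statistical mechanics: an exact result, \emph{Phil. Mag.} 6 (1961), 1061--1063.

\bibitem{Tut} W. T. Tutte, The dissection of equilateral triangles into equilateral triangles, \emph{Proc. Cambridge Philos. Soc.} 44 (1948), 463--482.

\end{thebibliography}

\end{document}
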